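\documentclass[11pt,a4paper]{article}
\usepackage{jheppub}
\usepackage{amsthm}

\newtheorem*{lem}{Lemma}
\DeclareMathOperator\ee{e}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\re{Re}
\DeclareMathOperator\im{Im}
\DeclareMathOperator\Pf{Pf}
\DeclareMathOperator\Det{Det}
\DeclareMathOperator\sgn{sgn}
\DeclareMathOperator\diag{diag}
\newcommand\ev[1]{\left\langle#1\right\rangle}
\newcommand\TL{\textbf{L}}
\newcommand\TI{\textbf{I}}
\newcommand\cB{\mathcal B}
\newcommand\cE{\mathcal E}
\newcommand\cG{\mathcal G}
\newcommand\cH{\mathcal H}
\newcommand\cX{\mathcal X}
\newcommand\cZ{\mathcal Z}
\newcommand\rsv{\rho_\text{sv}}

\title{Exact statistics of the Dirac singular values in QCD-like
  theories at low density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{We compute the singular value spectrum of the massless Dirac
  operator in QCD-like theories at low density, where the left- and
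  right-handed singular values are neither degenerate nor independent.
  In random matrix theory we show that the singular values of one
  chirality are distributed like Dirac eigenvalues at zero density
  with random quark masses.  This gives the $\varepsilon$-regime
  partition function with arbitrary diquark sources, and every
  Leutwyler-Smilga-type sum rule it generates, for all three Dyson
  indices and any number of flavors, topological charge, and rescaled
  chemical potential.  For two-color QCD we obtain the microscopic
  density and all correlation functions of equal chirality, which take
  a simple closed form for two flavors.  We prove, with an explicit
  error bound, the conjecture of Kanazawa, Wettig, and Yamamoto that
  the sum rules tend to those at intermediate density.  In infinite
  volume we find the one-loop crossover of the slope of the singular
  value density, extend the Smilga-Stern-type relation to two flavors,
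  and correct its coefficient.}

\keywords{Chiral Lagrangians, random matrix theory, sum rules,
  two-color QCD}

\begin{document}
\maketitle

\section{Introduction}

Spontaneous symmetry breaking in quantum chromodynamics (QCD) leaves a
detailed imprint on the small eigenvalues of the Dirac operator.  In
the vacuum, their density at the origin measures the chiral condensate
\cite{BC}, and its slope is fixed by pion loops \cite{SS}.  In the
$\varepsilon$-regime \cite{GL} their inverse moments obey exact sum
rules \cite{LS,SV}, and their correlations follow chiral random matrix
theory (RMT), see \cite{VW} for a review.

At nonzero chemical potential $\mu$ the eigenvalues of the Dirac
operator $D(\mu)$ are complex.  In QCD-like theories without a sign
problem much of their role passes to the singular values $\xi$, whose
squares are the eigenvalues of $D^\dagger D$.  These theories include
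two-color QCD (Dyson index $\beta=1$), QCD at nonzero isospin density
($\beta=2$), and adjoint QCD ($\beta=4$).  The singular value density
$\rsv(\xi)$ at the origin measures the diquark or pion condensate
\cite{Fuku,KWY}, and this relation has become a practical tool on the
lattice \cite{BES}.

Kanazawa, Wettig, and Yamamoto \cite{KWY} analyzed the singular values
of massless two-color QCD with $N_f$ flavors by means of effective
theories, among them a theory \TL\ for low density \cite{KSTVZ} and a
theory \TI\ for intermediate density.  In the $\varepsilon$-regime of
\TI\ the two chiralities decouple, and the problem reduces to a solved
one at $\mu=0$.  In \TL\ they do not decouple, and the spectrum depends
on $z=8\mu^2F^2V_4$, with $F$ the decay constant and $V_4$ the volume.
For this case ref.~\cite{KWY} derived the lowest sum rule for $N_f=2$
and evaluated it at topological charge $\nu=0$.  It left four problems
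open:
\begin{enumerate}
\item to find the sum rules for general $N_f$ and $\nu$,
\item to prove the conjecture that they tend to those of \TI\ as
  $z\to\infty$,
\item to compute the microscopic correlation functions, and
\item to verify the conjectured crossover of the slope $\rsv'(\xi)$
  between \TI\ and \TL, and to find the slope in \TI\ for $N_f=2$.
\end{enumerate}

For $\beta=2$ the relevant partition functions \cite{SpV,AFV}, low-order
sum rules \cite{Luz}, and correlation functions \cite{ADOS} are known.
These results rest on determinant formulas for unitary group integrals
which are not available for $\beta=1$ and $4$.  For $\beta=1$ the
complex eigenvalues have been analyzed in detail \cite{AKPW}, but they
do not determine the singular values.  More recently, Kanazawa evaluated
the static partition functions for $\beta=4$ and $1$ with
flavor-dependent chemical potentials \cite{Kan}, without the sources
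that probe the spectrum.  As far as we know, the four problems have
remained open.

In this paper we solve the first two for all $\beta$, see
\eqref{eq:allsum} and \eqref{eq:bound}.  We solve the third for
$\beta=1$ for the density and for all correlation functions of equal
chirality, see \eqref{eq:rhok} and \eqref{eq:rho1}.  Correlations
between opposite chiralities are obtained only in the form of sum rules.
The fourth problem is settled at one loop in \eqref{eq:slopeL} and
\eqref{eq:slopeI}.

Our finite-volume results all come from one observation: integrating
out one chirality turns the chemical potential into a Gaussian random
diquark source for the other.  The identity behind this is a duality for
characteristic polynomials due to Desrosiers \cite{Des}, see also
\cite{For13}.  A similar trade of a term in the chiral Lagrangian for a
Gaussian average over masses is familiar from Wilson fermions
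\cite{ADSV}.  Here it lets us use the solution of the massive ensemble
at $\mu=0$ by Nagao and Nishigaki \cite{NN}, whose one-flavor density
was also found in \cite{AK}.

Section~\ref{sec:rmt} defines the random matrix theories, and
section~\ref{sec:source} derives the random source representation.
Section~\ref{sec:sum} treats the sum rules and the limit $z\to\infty$.
In sections~\ref{sec:corr} and \ref{sec:ss} we specialize to two-color
QCD and compute the correlation functions and the slope of the density.
We conclude in section~\ref{sec:concl}.  Four appendices contain the
technical steps.  The quark masses are zero throughout, and we take
$\nu\ge0$ since the spectra depend only on $|\nu|$.

\section{Random matrix theories}
\label{sec:rmt}

\subsection{The two-matrix model}

Let $n=N_f/2$ for $\beta=1,2$ (where $N_f$ is even) and $n=N_f$ for
$\beta=4$.\footnote{For $\beta=4$, $\nu$ stands for half the index of
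  $D$, and Kramers pairs are counted once.}  We abbreviate
\begin{align}
  \gamma=\frac2\beta\,,\qquad c=\nu+1+\gamma(n-1)\,,\qquad
  c'=c+\gamma n\,.
\end{align}
In two-color QCD we have $\gamma n=N_f$, $c=\nu+N_f-1$, and
$c'=\nu+2N_f-1$.

Let $A_L$ and $A_R$ be $N\times(N+\nu)$ matrices with real, complex, or
quaternion entries for $\beta=1$, $2$, or $4$.  Their real components
are centered Gaussian variables of variance $N/\beta$.  These are
independent, except that corresponding components of $A_L$ and $A_R$
have the correlation coefficient
\begin{align}
  \tau=(1+z/N)^{-1/2}\,.
\end{align}
We denote the eigenvalues of $A_LA_L^\dagger$ and $A_RA_R^\dagger$ by
$x^L_i$ and $x^R_i$.  The model is defined by multiplying the Gaussian
measure by
\begin{align}
  \label{eq:weight}
  P(x^L;y^L)\,P(x^R;y^R)\qquad\text{with}\qquad
  P(x;y)=\prod_{i=1}^N\prod_f(x_i+y_f)\,,
\end{align}
where $y^L$ and $y^R$ each consist of $n$ nonnegative numbers.  The
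microscopic limit is $N\to\infty$ at fixed $x$, $y$, and $z$.

For $\beta=1$ this is the chiral limit of the low-density model in
section~7.4 of \cite{KWY}, with the zero-mode factor removed.  In the
notation of that reference $A_{L,R}\propto C\mp\hat\mu D$ and
$\tau=(1-\hat\mu^2)/(1+\hat\mu^2)$.  The map to physical quantities
becomes
\begin{align}
  \label{eq:map}
  z=8\mu^2F^2V_4\,,\qquad x_i=(\xi_iV_4\Phi_\TL)^2\,,\qquad
  y_f=(j_fV_4\Phi_\TL)^2\,,
\end{align}
where $\Phi_\TL$ is the diquark condensate per flavor and chirality and
the $j_f$ are the singular values of the diquark source.  For $\beta=2$
we have the isospin model in appendix~F of \cite{KWY}, and for $\beta=4$
its quaternion analog.  Theory \TI\ corresponds to $\tau=0$.

Under the Gaussian measure alone, the eigenvalues of either matrix have
the density
\begin{align}
  \omega(x)\propto|\Delta(x)|^\beta
  \prod_ix_i^{\beta(\nu+1)/2-1}\ee^{-\beta x_i/2N},
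\end{align}
with $\Delta$ the Vandermonde determinant.  For a list $y$ of any length
we put
\begin{align}
  \label{eq:onemat}
  Z_N(y)=\frac{\int dx\,\omega(x)P(x;y)}{\int dx\,\omega(x)P(x;0)}\,,
  \qquad
  \ev{O}^0_y=\frac{\int dx\,\omega(x)P(x;y)\,O(x)}
  {\int dx\,\omega(x)P(x;y)}\,.
\end{align}
This is the usual chiral ensemble at $\mu=0$, with microscopic
eigenvalues $\zeta_i=2\sqrt{x_i}$ and quark masses $m_f=2\sqrt{y_f}$.

\subsection{The space of sources}

The source of one chirality is an element of the space $\cX_n$ in
table~\ref{tab:X}, on which the flavor group $\cG$ acts.  Each
$X\in\cX_n$ has $n$ squared singular values $y_f(X)$, where for
$\beta=1$ degenerate pairs are counted once.  They satisfy
$(X,X)=\sum_fy_f$ and $|\Det X|^2=\prod_fy_f$, and the flat measure on
$\cX_n$ has the radial part $|\Delta(y)|^{2\gamma}\,d^ny$ \cite{Forbook}.

\begin{table}[t]
  \centering
  \begin{tabular}{|c||c|c|c|c|}
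    \hline
    $\beta$ & $\cX_n$ & $(X,Y)$ & $\Det X$ & action of $\cG$\\
    \hline\hline
    1 & complex antisymmetric $2n\times2n$ & $\frac12\tr X^\dagger Y$
      & $\Pf X$ & $uXu^T$\\
    2 & complex $n\times n$ & $\tr X^\dagger Y$ & $\det X$ & $uXu'$\\
    4 & complex symmetric $n\times n$ & $\tr X^\dagger Y$ & $\det X$
      & $uXu^T$\\
    \hline
  \end{tabular}
  \caption{Source matrices for the three Dyson indices.  The matrices
    $u$ and $u'$ are unitary.}
  \label{tab:X}
\end{table}

A single group integral will be needed.  If $J,T\in\cX_n$ have squared
singular values $y$ and $t$, then
\begin{gather}
  \label{eq:group}
  \int_\cG dg\,(\Det gT)^\nu\ee^{2\re(J,gT)}
  \propto(\Det J)^\nu\,|\Det T|^{2\nu}\,\cB(y,t)\,,\\
  \label{eq:B}
  \cB(y,t)=\sum_\kappa\frac1{[c]_\kappa}\,
  \frac{C_\kappa(y)}{|\kappa|!}\,\frac{C_\kappa(t)}{C_\kappa(1^n)}\,,
\end{gather}
with a factor of proportionality independent of $J$ and $T$.  The sum is
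over partitions with at most $n$ parts, the $C_\kappa$ are Jack
polynomials, and $1^n=(1,\dots,1)$.  The notation is explained in
appendix~\ref{app:jack}, where we also recall how \eqref{eq:group}
follows from the results of Faraut and Kor\'anyi \cite{FK}.

\section{The chemical potential as a random source}
\label{sec:source}

\subsection{Finite matrix size}

We introduce the probability measure
\begin{align}
  d\lambda_z(y)\propto|\Delta(y)|^{2\gamma}
  \prod_{f=1}^ny_f^\nu\ee^{-y_f/z}dy_f\qquad(y_f>0)
\end{align}
and write $P(A;y)$ for $P(x;y)$ evaluated on the eigenvalues of
$AA^\dagger$.  We use the duality of \cite{Des} in the following form,
which is proved in appendix~\ref{app:lemma}.

\begin{lem}
  Let $A$ be fixed, and let $G$ be a matrix of the same type whose real
  components are independent centered Gaussians of variance $z/\beta$.
  Let $X\in\cX_n$ have the density $\propto\ee^{-(X,X)/z}$, and let
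  $J\in\cX_n$ be invertible with $y(J)=y^0$.  Then
  \begin{subequations}
    \begin{align}
      \label{eq:lemA}
      \ev{P(A+G;y^0)}_G
      &=(\Det J)^{-\nu}\ev{\Det(J+X)^\nu\,P\big(A;y(J+X)\big)}_X\\
      \label{eq:lemB}
      &=\ee^{-\sum_fy^0_f/z}\int d\lambda_z(y)\,
      \cB(y^0/z^2,y)\,P(A;y)\,.
    \end{align}
  \end{subequations}
  The last expression remains valid if some of the $y_f^0$ vanish.
\end{lem}

Our Gaussian measure is realized by $A_R=\tau(A_L+G)$, with $G$ as in
the lemma and independent of $A_L$.  By homogeneity
$P(A_R;y^R)=\tau^{2Nn}P(A_L+G;y^R/\tau^2)$.  For an observable that
depends only on $x^L$ we can therefore integrate out $G$ with
\eqref{eq:lemB}.  Since $P(x;y^L)P(x;y)=P(x;y^L,y)$, what remains is a
one-matrix integral with $2n$ masses, and we obtain
\begin{align}
  \label{eq:mix}
  \ev{O(x^L)}=\int d\pi_N(y)\,\ev{O}^0_{y^L,\,y}\,,\qquad
  d\pi_N(y)\propto d\lambda_z(y)\,
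  \cB\Big(\frac{y^R}{\tau^2z^2},y\Big)\,Z_N(y^L,y)\,.
\end{align}
All factors in $d\pi_N$ are positive, so $\pi_N$ is a probability
measure.  The left-handed singular values at $\mu\ne0$ are thus
distributed like the Dirac eigenvalues of a theory at $\mu=0$ with $n$
fixed and $n$ random masses.  The same holds with $L\leftrightarrow R$.

\subsection{Microscopic limit}

The limit $N\to\infty$ may be taken under the $y$-integral, as shown in
appendix~\ref{app:limit}.  For $2n$ masses
\begin{align}
  \label{eq:Zinf}
  Z_N(y)\to Z_\infty(y)
  =\sum_\kappa\frac{C_\kappa(y)}{[c']_\kappa\,|\kappa|!}\,,
\end{align}
and $\pi_N$ converges in total variation to the measure obtained by
setting $\tau=1$ and $Z_N=Z_\infty$.

Let $Z(z;y^L,y^R)$ be the limit of the Gaussian average of
\eqref{eq:weight}, divided by $\tau^{2Nn}$ and by the value of this
average at $z=0$, $y^{L,R}=0$.  It is given by the right-hand side of
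\eqref{eq:lemA} with $J=J_R$ and with $P(A;y)$ replaced by
$Z_\infty(y^L,y)$.  We now apply \eqref{eq:group} with $n\to2n$, which
turns $c$ into $c'$, and with $T$ unitary.  This gives the familiar
representation \cite{LS,SV}
\begin{align}
  (\Det J_L\Det J_R)^\nu Z_\infty(y^L,y^R)\propto
  \int d\Sigma\,(\Det\Sigma)^\nu\ee^{2\re(J_L,r_L)+2\re(J_R,r_R)}.
\end{align}
Here $\Sigma$ runs over the unitary elements of $\cX_{2n}$, its diagonal
blocks are $r_L,r_R\in\cX_n$, and $y^{L,R}=y(J_{L,R})$.  The average
over the shift $J_R\to J_R+X$ is Gaussian, with the result
\begin{align}
  \label{eq:coset}
  (\Det J_L\Det J_R)^\nu Z(z;y^L,y^R)\propto
  \int d\Sigma\,(\Det\Sigma)^\nu
  \ee^{z(r_R,r_R)+2\re(J_L,r_L)+2\re(J_R,r_R)}.
\end{align}

For $\beta=1$ and $B=\diag(1_{N_f},-1_{N_f})$, unitarity implies
$\tr(\Sigma B\Sigma^\dagger B)=8(r_R,r_R)-2N_f$.  Up to a constant, the
first term in the exponent is therefore
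$\mu^2F^2V_4\tr(\Sigma B\Sigma^\dagger B)$, and \eqref{eq:coset} is the
static partition function of theory \TL\ at fixed topology \cite{KWY}.
The sum rules of the next section are consequently predictions of the
chiral Lagrangian itself.

\section{Leutwyler-Smilga-type sum rules}
\label{sec:sum}

\subsection{Partition function}

The matrices $\Sigma$ form Dyson's circular ensemble with index
$2\gamma$, so we can use the polar decomposition known from quantum
transport \cite{Been}.\footnote{For $\beta=2$ the integral
  \eqref{eq:coset} was evaluated in determinant form in
  \cite{SpV,AFV}.}  An element of $\cG\times\cG$ brings $\Sigma$ to the
form
\begin{align}
  \begin{pmatrix}\sqrt t&\sqrt{1-t}\\\sqrt{1-t}&-\sqrt t\end{pmatrix},
  \qquad t=\diag(t_1,\dots,t_n)\,,\quad0\le t_f\le1\,,
\end{align}
which for $\beta=1$ is to be tensored with $i\sigma_2$.  The two group
elements can be taken to be independent and Haar distributed, and the
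$t_f$ have the density
$\propto|\Delta(t)|^{2\gamma}\prod_f(1-t_f)^{\gamma-1}$.  It follows
that $(r_R,r_R)=\sum_ft_f$ and that, up to a fixed sign,
$\Det\Sigma=\Det r_L\Det r_R/\prod_ft_f$.  At fixed $t$ the integral
\eqref{eq:coset} splits into two copies of \eqref{eq:group}.  With
$T_k=\sum_ft_f^k$ we arrive at
\begin{gather}
  \label{eq:Zt}
  Z(z;y^L,y^R)=\int_{[0,1]^n}d^nt\;W(t)\ee^{zT_1}\,
  \cB(y^L,t)\,\cB(y^R,t)\,,\\
  W(t)\propto|\Delta(t)|^{2\gamma}\prod_ft_f^\nu(1-t_f)^{\gamma-1},
  \qquad\int d^nt\,W(t)=1\,.
\end{gather}
By \eqref{eq:group}, the partition function of theory \TI\ in section~7.2
of \cite{KWY} is $\cB(y^L,1^n)\,\cB(y^R,1^n)$, again without the
zero-mode factor.  It corresponds to the single point $t=1^n$.

We write $\cZ(z)=Z(z;0,0)$ and denote by $\ev{\cdots}_t$ the average
with the weight $W\ee^{zT_1}/\cZ$.  For two-color QCD, de Bruijn's
formula \cite{dB} expresses $\cZ$ through elementary integrals,
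\begin{align}
  \cZ(z)\propto\Pf\left[(l-k)\int_0^1dt\;t^{\nu+k+l-1}(1-t)\ee^{zt}
  \right]_{k,l=0}^{N_f-1},
\end{align}
where the diagonal entries are zero.  With Kummer's function $M$, two
examples are
\begin{align}
  \label{eq:Z2}
  N_f=2:\quad&\cZ=M(\nu+1,\nu+3,z)\,,\\
  N_f=4,\ \nu=0:\quad&\cZ=\frac{240}{z^8}\Big[36\ee^{2z}+12(z^2+6z+3)
  \notag\\
  &\qquad\qquad-(z^5-3z^4+24z^3-24z^2+72z+72)\ee^z\Big]\,.
\end{align}

\subsection{Sum rules of arbitrary order}

On the spectral side, $Z/\cZ$ is the average at zero sources of
$\prod_{i,f}(1+y_f^L/x_i^L)(1+y_f^R/x_i^R)$.  We define symmetric
functions $E_\kappa$ of the $1/x_i$ by\footnote{By the dual Cauchy
  identity \cite{Mac}, $E_\kappa$ is a multiple of the Jack polynomial
  with the conjugate partition and the inverse parameter.}
\begin{align}
  \label{eq:Edef}
  \prod_{i,f}\Big(1+\frac{y_f}{x_i}\Big)
  =\sum_\kappa E_\kappa\,\frac{C_\kappa(y)}{|\kappa|!}\,.
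\end{align}
Comparing coefficients with \eqref{eq:Zt} yields
\begin{align}
  \label{eq:allsum}
  \ev{E^L_\kappa E^R_\lambda}
  =\frac1{[c]_\kappa[c]_\lambda}
  \ev{\frac{C_\kappa(t)\,C_\lambda(t)}{C_\kappa(1^n)\,C_\lambda(1^n)}}_t
\end{align}
for all partitions $\kappa,\lambda$ with at most $n$ parts.  Since the
$C_\kappa$ are a basis of the symmetric polynomials, these are all the
sum rules that the partition function generates.

Let us write out the lowest orders in terms of $s_k=\sum_ix_i^{-k}$ for
one chirality.  From \eqref{eq:Edef} and \eqref{eq:C2} we find
$E_{(1)}=s_1$, $E_{(2)}=s_1^2-s_2$, and $E_{(1,1)}=s_1^2+\gamma s_2$, so
that
\begin{subequations}
  \begin{align}
    \label{eq:s1}
    \ev{s_1}&=\frac{\ev{T_1}_t}{nc}\,,&
    \ev{s_1^Ls_1^R}&=\frac{\ev{T_1^2}_t}{(nc)^2}\,,\\
    \ev{s_1^2-s_2}&=\frac{\ev{\gamma T_1^2+T_2}_t}
    {n(\gamma n+1)\,c(c+1)}\,,&
    \ev{s_1^2+\gamma s_2}&=\frac{\ev{T_1^2-T_2}_t}
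    {n(n-1)\,c(c-\gamma)}\,,
  \end{align}
\end{subequations}
where the last rule requires $n\ge2$.  The three averages are determined
by $\cZ$,
\begin{align}
  \ev{T_1}_t=\frac{\cZ'}\cZ\,,\qquad
  \ev{T_1^2}_t=\frac{\cZ''}\cZ\,,\qquad
  z\ev{T_2}_t=nc+(z-c')\frac{\cZ'}\cZ\,.
\end{align}
The third relation says that the integral of
$\sum_f\partial_f[t_f(1-t_f)W\ee^{zT_1}]$ vanishes.

At $z=0$ this relation gives $\ev{s_1}=1/c'$, which is the sum rule of
\cite{LS,SV}.  For two colors, $N_f=2$, and $\nu=0$ we get
$\ev{s_1}=z/(\ee^z-z-1)+1-2/z$, which is the case evaluated in
\cite{KWY}.  The covariance of $s_1^L$ and $s_1^R$ equals
$(\ln\cZ)''/(nc)^2$.  It is strictly positive, so the two chiralities
are correlated at every finite $z$.

\subsection{From low to intermediate density}

In theory \TI\ the average on the right-hand side of \eqref{eq:allsum}
is replaced by $1$.  To estimate the difference we use
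\begin{align}
  \sum_f\partial_f\big[(1-t_f)W\ee^{zT_1}\big]
  =\Big[z(n-T_1)+\nu\sum_f\frac{1-t_f}{t_f}-\gamma n^2\Big]W\ee^{zT_1}.
\end{align}
Upon integration the boundary terms vanish at $t_f=1$ and are
nonpositive at $t_f=0$.  Hence
\begin{align}
  \label{eq:T1bound}
  \ev{n-T_1}_t\le\frac{\gamma n^2}z\,.
\end{align}
Jack polynomials have nonnegative coefficients \cite{KS}.  The ratio
averaged in \eqref{eq:allsum} is therefore a symmetric convex
combination of monomials $\prod_ft_f^{a_f}$ of degree
$|\kappa|+|\lambda|$.  Each of these lies between $1-\sum_fa_f(1-t_f)$
and $1$.  By symmetry the ratio lies between
$1-(|\kappa|+|\lambda|)(n-T_1)/n$ and $1$, and \eqref{eq:T1bound} gives
\begin{align}
  \label{eq:bound}
  1-\frac{\gamma n\,(|\kappa|+|\lambda|)}z\;\le\;
  \frac{\ev{E^L_\kappa E^R_\lambda}}{\ev{E^L_\kappa E^R_\lambda}_\TI}
  \;\le\;1\qquad\text{for all }z>0\,.
\end{align}
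This proves the conjecture of \cite{KWY} for all three Dyson indices.

For one chirality the convergence extends from the sum rules to the
whole distribution.  By \eqref{eq:lemB}, the distribution of $x^L$ at
zero sources is that of theory \TI\ reweighted by
$\int d\lambda_z(y)P(x;y)$, which increases with each $x_i$.  On the
sector $x_1<\dots<x_N$ the density of theory \TI\ is a product of
one-body factors and log-concave functions of the differences $x_j-x_i$.
For such a density any two increasing functions have nonnegative
covariance (the FKG inequality \cite{FKG}).  The reweighting thus cannot
lower the mean of an increasing function.  Now let $O$ satisfy
$|O(x)-O(x')|\le\sum_i|1/x_i-1/x_i'|$.  Then both $-s_1+O$ and $-s_1-O$
are increasing, so that $|\ev O-\ev O_\TI|\le\ev{s_1}_\TI-\ev{s_1}$ at
every $N$.  In the microscopic limit we conclude from \eqref{eq:s1} and
\eqref{eq:T1bound} that
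\begin{align}
  \big|\ev O-\ev O_\TI\big|\le\frac{\gamma n}{cz}\,.
\end{align}
This covers, for example, smoothed densities and the smoothed
distribution of each individual singular value.

\section{\boldmath Microscopic correlation functions ($\beta=1$)}
\label{sec:corr}

We now turn to two-color QCD at zero sources.  Let $\rho_k$ be the
$k$-point correlation function of the singular values of one chirality
in the variable $\zeta=2\xi V_4\Phi_\TL$.  The density of all singular
values is $2\rho_1$.  As in \cite{KWY}, applying these RMT correlation
functions to the gauge theory relies on universality.

\subsection{Any even number of flavors}

A massless factor in \eqref{eq:onemat} shifts $\nu$ by two.  The
ensemble under the integral in \eqref{eq:mix} therefore has $n$ masses
$m_f=2\sqrt{y_f}$ and the effective index
\begin{align}
  a=\nu+N_f\,.
\end{align}
We state its microscopic limit from \cite{NN}.\footnote{As in \cite{NN}
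  the limit is taken with $N+n$ even.  We have rescaled the kernels of
  that reference to the variable $\zeta$ and integrated by parts.}
Let $\phi_\zeta(u)=J_a(u\zeta)$ for an eigenvalue and
$\phi_m(u)=I_a(um)$ for a mass, and let
$q(\zeta)=1-\int_0^\zeta dw\,J_a(w)$.  With $p$ and $p'$ standing for
either kind of argument, define
\begin{subequations}
  \begin{align}
    \mathsf S(p,\zeta)&=\zeta\int_0^1du\,u\,\phi_p(u)J_a(u\zeta)
    +\tfrac12\phi_p(1)\,q(\zeta)\,,\\
    \mathsf D(p,p')&=\tfrac12\int_0^1du\,u^2\,
    \big(\phi_p\,\partial_u\phi_{p'}-\phi_{p'}\,\partial_u\phi_p\big)\,,\\
    \mathsf I(\zeta,\zeta')&=\int_{\zeta'}^\zeta dw\,\mathsf S(w,\zeta')
    -\tfrac12\sgn(\zeta-\zeta')\,.
  \end{align}
\end{subequations}
These satisfy $\mathsf D(p,\zeta)=\partial_\zeta\mathsf S(p,\zeta)$.
Form the matrices with entries or blocks
\begin{gather}
  Q_{fg}=\mathsf D(m_f,m_g)\,,\qquad
  U_{fi}=\big(\mathsf D(m_f,\zeta_i),\;\mathsf S(m_f,\zeta_i)\big)\,,
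  \notag\\
  K_{ij}=\begin{pmatrix}
    \mathsf D(\zeta_i,\zeta_j)&\mathsf S(\zeta_i,\zeta_j)\\
    -\mathsf S(\zeta_j,\zeta_i)&\mathsf I(\zeta_i,\zeta_j)
  \end{pmatrix},
\end{gather}
where $f,g=1,\dots,n$ and $i,j=1,\dots,k$.  If $n$ is odd, append an
index $0$ with $Q_{f0}=-Q_{0f}=\frac12\phi_{m_f}(1)$, $Q_{00}=0$, and
$U_{0i}=\frac12\big(q'(\zeta_i),q(\zeta_i)\big)$.  Finally, put
\begin{align}
  \Pi_k(m;\zeta)=\Pf\begin{pmatrix}Q&U\\-U^T&K\end{pmatrix},\qquad
  \Pi_0(m)=\Pf Q\,.
\end{align}
The result of \cite{NN} is that the massive ensemble has the correlation
functions $\Pi_k/\Pi_0$ and the partition function
$Z_\infty(0,y)\propto\Pi_0/[\Delta(m^2)\prod_fm_f^a]$.

We insert this into \eqref{eq:mix}.  Since $\pi_N$ converges in total
variation, the limiting distribution of the singular values is the
mixture of the limiting massive distributions.  Correlation functions
are linear in the distribution, and $\Pi_0$ cancels between the two
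factors.  We obtain
\begin{gather}
  \label{eq:rhok}
  \rho_k(\zeta_1,\dots,\zeta_k)
  =\frac{\int_0^\infty d^nm\;w(m)\,\Pi_k(m;\zeta)}
  {\int_0^\infty d^nm\;w(m)\,\Pi_0(m)}\,,\\
  w(m)=\Delta(m^2)^3\prod_{f=1}^nm_f^{\nu+1-N_f}\ee^{-m_f^2/4z},\notag
\end{gather}
for every $k$, $\nu$, $z>0$, and even $N_f$.  Nonzero sources are
covered by \eqref{eq:mix} in the same way: $y^L$ supplies $n$ further
masses at index $a=\nu$, and $y^R$ enters through the factor $\cB$.

\subsection{Two flavors}

For $N_f=2$ the mass integral can be done.  Here $a=\nu+2$, and $\Pi_k$
is linear in the function $\phi_m$, which occurs in only one row and the
matching column.  Integrating the series for $I_a$ term by term gives
\begin{align}
  \label{eq:phi}
  \int_0^\infty dm\;m^{\nu-1}\ee^{-m^2/4z}I_{\nu+2}(um)\;\propto\;
  \phi(u)\equiv u^{\nu+2}\,
  \frac{M(\nu+1,\nu+3,zu^2)}{M(\nu+1,\nu+3,z)}\,.
\end{align}
The effect of the integral in \eqref{eq:rhok} is thus to replace
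$\phi_m$ by $\phi$.  We then have $Q_{10}=\frac12$ and
$U_{1i}=U_{0i}+\big(h'(\zeta_i),h(\zeta_i)\big)$ with
\begin{align}
  \label{eq:h}
  h(\zeta)=\zeta\int_0^1du\;u^{\nu+3}J_{\nu+2}(u\zeta)\,
  \frac{M(\nu+1,\nu+3,zu^2)}{M(\nu+1,\nu+3,z)}\,.
\end{align}
The identity $\Pi_k=\Pf Q\,\Pf(K+U^TQ^{-1}U)$ leads to
\begin{align}
  \label{eq:rhok2}
  \rho_k(\zeta_1,\dots,\zeta_k)=\Pf\Big[K_{ij}
  +\mathbf q(\zeta_i)\,\mathbf h(\zeta_j)^T
  -\mathbf h(\zeta_i)\,\mathbf q(\zeta_j)^T\Big]_{i,j=1}^k\,,
\end{align}
where $\mathbf q=(q',q)^T$ and $\mathbf h=(h',h)^T$.  At every $\mu$ the
correlation functions are Pfaffians, and their kernel differs from that
of theory \TI\ by a term of rank two.  In particular, the microscopic
density is
\begin{align}
  \label{eq:rho1}
  \rho_1(\zeta)&=\frac\zeta2\big[J_{\nu+2}^2(\zeta)
  -J_{\nu+1}(\zeta)J_{\nu+3}(\zeta)\big]-J_{\nu+2}(\zeta)\,h(\zeta)
  \notag\\
  &\quad+\Big[\frac12J_{\nu+2}(\zeta)-h'(\zeta)\Big]
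  \Big[1-\int_0^\zeta dw\,J_{\nu+2}(w)\Big]\,.
\end{align}

We make three remarks.  First, \eqref{eq:rho1} has the right limits.
For $z\to\infty$ both $h$ and $h'$ vanish, which leaves the density of
theory \TI\ \cite{KWY}.  For $z=0$ we have $h=J_{\nu+3}$, and the Bessel
recurrences turn \eqref{eq:rho1} into the same density with
$\nu\to\nu+2$, as required for two massless flavors at $\mu=0$.  Second,
the inverse moment of \eqref{eq:rho1} reproduces the sum rule
\eqref{eq:s1} for all $\nu$ and $z$, see appendix~\ref{app:check}.  This
tests the Pfaffian formula against the chiral Lagrangian.  Third, for
$\zeta\to0$ we find
\begin{align}
  \rho_1(\zeta)\simeq\frac{(\zeta/2)^{\nu+2}}{2\,(\nu+2)!}
  \left[1-\frac{M(\nu+1,\nu+4,z)}{M(\nu+1,\nu+3,z)}\right].
\end{align}
The bracket is positive for $z>0$.  An arbitrarily small chemical
potential therefore weakens the repulsion from the origin from
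$\zeta^{\nu+4}$ to $\zeta^{\nu+2}$.

\section{\boldmath Smilga-Stern-type relations ($\beta=1$)}
\label{sec:ss}

We finally go to infinite volume and compute $\rsv(\xi)$, the density of
all singular values per unit volume, at one loop in partially quenched
chiral perturbation theory.  We use the replica formulation, which is
equivalent to the graded one in perturbation theory \cite{DS}.
Analogous calculations at $\mu=0$ can be found in \cite{TV,Zya}.

To the $N_f=2n$ sea flavors, whose source is sent to zero after the
thermodynamic limit, we add $2k$ valence flavors with diquark source
$j$.  They contribute a factor ${\det}^k(D^\dagger D+j^2)$.  The term of
order $k$ in the vacuum energy density is then
$\cE(j)=-\int_0^\infty d\xi\,\rsv(\xi)\ln(\xi^2+j^2)$.  It follows that
$\pi\rsv(\xi)=-\re\cE'(i\xi+0^+)$, and hence
\begin{align}
  \label{eq:disc}
  \rsv'(\xi)=\frac1\pi\im\cE''(i\xi+0^+)\,.
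\end{align}
Real polynomials of degree two in $j$ do not contribute to
\eqref{eq:disc}.  This removes the tree-level term and all counterterms
of order $p^4$, and we drop such polynomials below.  A real mode of mass
$\mathcal M$ then adds
$\Omega(\mathcal M^2)=\mathcal M^4\ln\mathcal M^2/64\pi^2$ to the vacuum
energy density.

\subsection{Low density}

We expand the Lagrangian of theory \TL\ \cite{KSTVZ,KWY} about the
diquark condensate $\Sigma_d$ by writing $\Sigma=\ee^{i\pi/F}\Sigma_d$.
In the chiral limit the term linear in $\mu$ does not affect the
quadratic action, and we have
\begin{align}
  \mathcal L_2=\tfrac12\tr(\partial_\alpha\pi)^2+b\tr(\hat\jmath\,\pi^2)
  +2\mu^2\tr\pi_\perp^2\,,\qquad b=\frac{\Phi_\TL}{2F^2}\,.
\end{align}
Here $\hat\jmath$ is the diagonal matrix of source strengths, and
$\pi_\perp$ is the part of $\pi$ that anticommutes with $B$.  The field
$\pi$ is a traceless Hermitian quaternion matrix with $n+k$ left-handed
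and $n+k$ right-handed indices.  An off-diagonal entry contains four
real modes and a diagonal entry one.  An entry that connects the sources
$j_1$ and $j_2$ has the squared mass $b(j_1+j_2)$, plus $4\mu^2$ if the
chiralities differ.  The trace condition removes one diagonal mode and
leaves one that mixes valence and sea flavors.  The $j$-dependent masses
are listed in table~\ref{tab:modes}.

\begin{table}[t]
  \centering
  \begin{tabular}{|l||c|c|}
    \hline
    type of mode & number & squared mass\\ \hline\hline
    valence-valence, off-diagonal, equal chirality & $4k(k-1)$ & $2bj$\\
    valence-valence, opposite chirality & $4k^2$ & $2bj+4\mu^2$\\
    valence-sea, equal chirality & $8kn$ & $bj$\\
    valence-sea, opposite chirality & $8kn$ & $bj+4\mu^2$\\
    diagonal, valence & $2k-1$ & $2bj$\\
    diagonal, mixed & $1$ & $2bjn/(n+k)$\\ \hline
  \end{tabular}
  \caption{Modes of theory \TL\ whose mass depends on the valence
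    source.}
  \label{tab:modes}
\end{table}

Up to polynomials we have $\Omega(s\mathcal M^2)=s^2\Omega(\mathcal M^2)$.
Collecting the terms of order $k$ therefore gives
\begin{align}
  \cE(j)=8\Big(n-1-\frac1n\Big)\Omega(bj)+8n\,\Omega(bj+4\mu^2)\,.
\end{align}
Since $\im\Omega''(\mathcal M^2)=\arg(\mathcal M^2)/32\pi^2$, we obtain
from \eqref{eq:disc}
\begin{align}
  \label{eq:slopeL}
  \rsv'(\xi)=\frac{\Phi_\TL^2}{64\pi^2F^4}
  \left[N_f-2-\frac4{N_f}+\frac{2N_f}\pi\arctan\frac\xi{\xi_c}\right],
  \qquad\xi_c=\frac{8\mu^2F^2}{\Phi_\TL}\,.
\end{align}
This holds for all even $N_f\ge2$ and any ratio $\xi/\xi_c$, provided
that $\mu^2$ and $b\xi$ are small on the hadronic scale.  It confirms
the smooth crossover at $\xi\propto\mu^2$ that was conjectured in
section~6.4 of \cite{KWY} and fixes its position and shape.  The two
limits are
\begin{align}
  \label{eq:limits}
  \rsv'(\xi)\to\frac{\Phi_\TL^2}{32\pi^2F^4}\times
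  \begin{cases}
    (N_f^2-2N_f-4)/(2N_f)\,,&\xi\ll\xi_c\,,\\
    (N_f-2)(N_f+1)/N_f\,,&\xi\gg\xi_c\,.
  \end{cases}
\end{align}
For $N_f=2$ the slope vanishes at $\mu=0$, but at any small $\mu\ne0$ it
starts from the negative value $-\Phi_\TL^2/32\pi^2F^4$.

\subsection{Intermediate density}

In theory \TI\ the modes of opposite chirality are absent.  The
flavor-nonsinglet modes have decay constant $f$ and velocity $v$, and
the baryon number mode has $f_0$ and $v_0$ \cite{KWY}.  We now have
$b=\Phi_\TI/2f^2$.  A nonsinglet mode has the inverse propagator
$\Gamma+\mathcal M^2$ with $\Gamma=p_0^2+v^2\mathbf p^2$ and contributes
$\Omega(\mathcal M^2)/v^3$.  If all $2(n+k)$ diagonal modes were of this
type we would get $\cE=8(n-1)\Omega(bj)/v^3$.

To correct for the singlets we split the diagonal modes into a baryonic
and an axial set of $n+k$ fields each.  In each set the kinetic term
along the unit vector $(1,\dots,1)/\sqrt{n+k}$ is some $\Gamma_0$ rather
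than $\Gamma$.  For the baryonic set
$\Gamma_0=(f_0^2/f^2)(p_0^2+v_0^2\mathbf p^2)$.  For the axial set
$\Gamma_0\to\infty$, because the anomaly removes the singlet.  With
$\mathcal M^2=2bj$, this rank-one term multiplies the determinant of the
inverse propagator by
\begin{align}
  1+\frac{\Gamma_0-\Gamma}{n+k}
  \Big(\frac n\Gamma+\frac k{\Gamma+\mathcal M^2}\Big)
  =\frac{\Gamma_0}\Gamma\left[1-\frac k{n+k}
  \Big(1-\frac\Gamma{\Gamma_0}\Big)
  \frac{\mathcal M^2}{\Gamma+\mathcal M^2}\right].
\end{align}
Each set thus adds to $\cE$ the amount
\begin{align}
  -\frac1{2n}\int\frac{d^4p}{(2\pi)^4}
  \left[\frac{\mathcal M^2}{\Gamma+\mathcal M^2}
  +\frac{\mathcal M^4}{\Gamma_0(\Gamma+\mathcal M^2)}\right]
  =-\frac2n\Big(\frac1{v^3}-\chi\Big)\Omega(\mathcal M^2)\,,
\end{align}
where $\chi=0$ for the axial set and
$\chi=2f^2/[f_0^2vv_0(v+v_0)]$ for the baryonic set.  To extract the
logarithm in the second term we have used
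$\int\frac{dp_0}{2\pi}[(p_0^2+\omega_1^2)(p_0^2+\omega_2^2)]^{-1}
=[2\omega_1\omega_2(\omega_1+\omega_2)]^{-1}$.  Altogether
$\cE=8\big[(n-1-2/n)/v^3+\chi/n\big]\Omega(bj)$, and \eqref{eq:disc}
yields
\begin{align}
  \label{eq:slopeI}
  \rsv'(0)=\frac{\Phi_\TI^2}{16\pi^2}
  \left[\frac{(N_f-4)(N_f+2)}{4N_f\,f^4v^3}
  +\frac2{N_f\,f^2f_0^2\,vv_0(v+v_0)}\right].
\end{align}
The derivation includes $N_f=2$, in which case $f$ and $v$ refer to the
modes that contain valence quarks.  For $f=f_0=F$, $v=v_0=1$, and
$\Phi_\TI=\Phi_\TL$ we recover the first line of \eqref{eq:limits}.

\subsection{Comparison with earlier results}

Our slopes differ from those in section~6 of \cite{KWY} in two ways.
The velocities were set to one in the loop integral of that reference.
Moreover, its zero-density slope and the first term of its
intermediate-density slope are twice as large as in \eqref{eq:limits}
and \eqref{eq:slopeI}.  Two independent checks support our values.

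At $\mu=0$ the slope of the eigenvalue density is
$b^2(N_f-2)(N_f+1)/16\pi^2N_f$ when the squared meson masses are
$b(m_1+m_2)$ \cite{TV}.  Doubling it, since $\pm i\xi$ give the same
singular value, reproduces the second line of \eqref{eq:limits}.

The susceptibility method of \cite{KWY} requires the group factor
$\frac14\sum_{A,B}[\tr(T^a\{T^A,T^B\})]^2$, where the $T^A$ are
orthonormal generators of $\text{U}(N_f)/\text{Sp}(N_f)$ and $T^a$ is
traceless.  The completeness relations $\sum_AT^AT^A=(N_f-1)/2$ and
$\sum_AT^AT^aT^A=-T^a/2$ show that it equals $(N_f-2)/4$.  The terms
with a singlet generator contribute $2/N_f$.  The rest is
$(N_f-4)(N_f+2)/4N_f$, which agrees with \eqref{eq:slopeI} and is half
of the value used in \cite{KWY}.

\section{Conclusions and outlook}
\label{sec:concl}

We have shown that, for the singular values of one chirality, the
chemical potential in the $\varepsilon$-regime acts as a set of random
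quark masses.  From this we derived the partition function
\eqref{eq:Zt} and the sum rules \eqref{eq:allsum} for all three Dyson
indices, and proved that the sum rules approach those of intermediate
density with a relative error of at most order $1/z$.  For two-color QCD
we found the correlation functions of equal chirality along the whole
crossover, as well as the one-loop slope of the density in infinite
volume.

The two-flavor density \eqref{eq:rho1} may be the most useful of these
results for lattice simulations.  Its scale is set by $\Phi_\TL$ and its
shape by $F$, so both constants could be fitted to the low modes of one
Hermitian operator.

Several questions remain.  We have not found the correlation functions
of two singular values of opposite chirality for $\beta=1$ and $4$.
This seems to call for a graded version of the random source.  For
$\beta=4$ the representation \eqref{eq:mix} holds, but we have not
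evaluated the correlation functions, since the Pfaffian formulas of
\cite{NN} for that case assume pairwise degenerate masses.  Finally,
quark masses mix the two chiralities, and the singular values of
$D(\mu)+m$ require a further extension of the method.

\appendix

\section{Jack polynomials and derivation of (\ref{eq:group})}
\label{app:jack}

For a partition $\kappa$ of $|\kappa|$, $C_\kappa$ is the Jack
polynomial with parameter $\alpha=1/\gamma$ \cite{Mac,Forbook},
normalized by $\sum_{|\kappa|=l}C_\kappa(t)=T_1^l$.  Thus $C_{(1)}=T_1$
and
\begin{align}
  \label{eq:C2}
  C_{(2)}(t)=\frac{\gamma T_1^2+T_2}{\gamma+1}\,,\qquad
  C_{(1,1)}(t)=\frac{T_1^2-T_2}{\gamma+1}\,.
\end{align}
The generalized Pochhammer symbol is
$[c]_\kappa=\prod_i\prod_{l=1}^{\kappa_i}\big(c-\gamma(i-1)+l-1\big)$.

We use the following facts from \cite{FK}.  The holomorphic polynomials
on $\cX_n$ decompose into inequivalent irreducible representations of
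$\cG$, one for each partition with at most $n$ parts.  Let $d_\kappa$ be
their dimensions and $K_\kappa(X,J)$ their reproducing kernels for the
weight $\ee^{-(X,X)}$, holomorphic in $X$.  With $c_0=c-\nu$ and
$\kappa+\nu=(\kappa_1+\nu,\dots,\kappa_n+\nu)$,
\begin{gather}
  \ee^{(J,X)}=\sum_\kappa K_\kappa(X,J)\,,\qquad
  K_\kappa(X,X)=\frac{C_\kappa(y(X))}{|\kappa|!}\,,\qquad
  d_\kappa=[c_0]_\kappa\frac{C_\kappa(1^n)}{|\kappa|!}\,,\\
  K_{\kappa+\nu}(X,J)=\frac{[c_0]_\kappa}{[c_0]_{\kappa+\nu}}
  \big(\Det X\,\overline{\Det J}\big)^\nu K_\kappa(X,J)\,.
\end{gather}
The integrand in \eqref{eq:group} is
$\sum_{\kappa,\lambda}(\Det gT)^\nu K_\kappa(gT,J)K_\lambda(J,gT)$.  By
Schur orthogonality only $\lambda=\kappa+\nu$ contributes, and
$\int dg\,|K_\kappa(gT,J)|^2=K_\kappa(T,T)K_\kappa(J,J)/d_\kappa$.  The
integral is therefore
\begin{align}
  (\Det J)^\nu|\Det T|^{2\nu}\sum_\kappa
  \frac{C_\kappa(y)\,C_\kappa(t)}
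  {[c_0]_{\kappa+\nu}\,|\kappa|!\,C_\kappa(1^n)}\,.
\end{align}
Since $[c_0]_{\kappa+\nu}=[c_0]_{(\nu,\dots,\nu)}[c]_\kappa$, this is
\eqref{eq:group}.

\section{Proof of the lemma}
\label{app:lemma}

The average over $G$ acts on polynomials in $A$ as
$\exp(z\nabla^2/2\beta)$, where $\nabla^2$ is the flat Laplacian and the
series terminates.  On functions of the eigenvalues $x_i$ the operator
$\nabla^2/2\beta$ reduces to
\begin{align}
  \cH_x=\sum_i\Big[\gamma x_i\partial_i^2+(\nu+1)\partial_i
  +2\sum_{j\ne i}\frac{x_i}{x_i-x_j}\partial_i\Big]\,,
\end{align}
as follows from $\nabla x_i\cdot\nabla x_j=4x_i\delta_{ij}$ and the
Jacobian $|\Delta(x)|^\beta\prod_ix_i^{\beta(\nu+1)/2-1}$.  We write
$\partial_f=\partial/\partial y_f$.  The partial fraction identity
\begin{align}
  \frac x{(x+y)(x+y')}=\frac1{y-y'}\Big(\frac y{x+y}-\frac{y'}{x+y'}\Big)
\end{align}
and its counterpart with the roles of $x$ and $y$ exchanged give
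\begin{align}
  \sum_ix_i\partial_i^2P=2\sum_{f\ne g}\frac{y_f}{y_f-y_g}\partial_fP\,,
  \qquad
  2\sum_{i\ne j}\frac{x_i}{x_i-x_j}\partial_iP=\sum_fy_f\partial_f^2P\,.
\end{align}
Together with $\sum_i\partial_iP=\sum_f\partial_fP$ this shows that
$\cH_xP=\tilde\cH_yP$, where
\begin{align}
  \tilde\cH_y=\sum_f\Big[y_f\partial_f^2+(\nu+1)\partial_f
  +2\gamma\sum_{g\ne f}\frac{y_f}{y_f-y_g}\partial_f\Big]\,.
\end{align}
The two operators commute, so that
$\ev{P(A+G;y)}_G=\exp(z\tilde\cH_y)P(A;y)$.

The average over $X$ acts on polynomials in $J$ and $\bar J$ as
$\exp(z\,\partial\cdot\bar\partial)$, with derivatives taken in
orthonormal complex coordinates on $\cX_n$.  From
$\partial y_f\cdot\bar\partial y_g=y_f\delta_{fg}$ and the Jacobian
$|\Delta(y)|^{2\gamma}$ we see that $\partial\cdot\bar\partial$ acts on
a symmetric function $\psi(y)$ as $\tilde\cH_y$ with $\nu=0$.  The
function $\Det J$ is holomorphic, and
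$\partial\ln\Det J=\sum_f\partial\ln y_f$.  The cross term in the
product rule therefore supplies the missing $\nu\sum_f\partial_f$,
\begin{align}
  \partial\cdot\bar\partial\,\big[(\Det J)^\nu\psi\big]
  =(\Det J)^\nu\,\tilde\cH_y\psi\,.
\end{align}
Exponentiating this relation proves \eqref{eq:lemA}.

To obtain \eqref{eq:lemB} we integrate over $Y=J+X$, whose density is
proportional to $\exp\{[2\re(J,Y)-(Y,Y)-(J,J)]/z\}$.  The angular
integral is \eqref{eq:group} with $T\to Y$ and $J\to J/z$.  This gives
\eqref{eq:lemB} up to a factor that is independent of $J$ and of the
function being averaged.  The factor is $1$, as we see by averaging a
constant and letting $y^0\to0$.  This last step applies to any function
of $y$ for which the integrals converge absolutely, including
$Z_\infty$.  The case of singular $J$ follows by continuity.\qed

\section{The limit of large matrices}
\label{app:limit}

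For $2n$ masses, Kaneko's formula \cite{Kaneko} in its Laguerre form
\cite[chapter~13]{Forbook} states that $Z_N(y)$ is the confluent
hypergeometric function ${}_1F_1^{(1/\gamma)}(-N;c';-y/N)$, i.e.,
\begin{align}
  Z_N(y)=\sum_\kappa\frac{C_\kappa(y)}{[c']_\kappa\,|\kappa|!}
  \prod_{i=1}^{2n}\prod_{l=1}^{\kappa_i}
  \Big(1+\frac{\gamma(i-1)-(l-1)}N\Big)\,.
\end{align}
The double product vanishes for $\kappa_1>N$.  It always lies between
$0$ and $(1+2\gamma n)^{|\kappa|}$, and it tends to $1$ as
$N\to\infty$.  Since $c'-\gamma(i-1)\ge1$ for $i\le2n$, we also have
$[c']_\kappa\ge\prod_i\kappa_i!\ge|\kappa|!/(2n)^{|\kappa|}$.  For
$y_f\ge0$ all $C_\kappa(y)$ are nonnegative, and with
$R=2n(1+2\gamma n)\sum_fy_f$ we get
\begin{align}
  1\le Z_N(y)\le\sum_l\frac{R^l}{(l!)^2}\le\ee^{2\sqrt R}
\end{align}
uniformly in $N$.  Dominated convergence of the series proves
\eqref{eq:Zinf}.

The factor $\cB$ in \eqref{eq:mix} obeys a bound of the same type,
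because $C_\kappa(t)/C_\kappa(1^n)\le(\max_ft_f)^{|\kappa|}$ and $\cB$
is symmetric in its two arguments.  Both bounds are integrable with
respect to $d\lambda_z$.  Dominated convergence then gives the
convergence of the partition function, and of $\pi_N$ in total
variation.

At finite $N$ the partition function is a polynomial in $y^L$ and $y^R$
with nonnegative coefficients.  Its convergence for all nonnegative
arguments makes it bounded on compact sets of complex arguments.  By
Vitali's theorem the Taylor coefficients converge as well.  The sum
rules \eqref{eq:allsum} are therefore the limits of the corresponding
averages at finite $N$.

\section{The inverse moment of (\ref{eq:rho1})}
\label{app:check}

Let $a=\nu+2$ and write $\rho_1=\rho_1^\TI-J_ah-qh'$.  The density of
theory \TI\ satisfies $4\int_0^\infty d\zeta\,\rho_1^\TI/\zeta^2=1/(a-1)$
\cite{KWY}.  An integration by parts gives
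\begin{align}
  \int_0^\infty\frac{d\zeta}{\zeta^2}\,(J_ah+qh')
  =2\int_0^1du\,u\,\phi(u)\int_0^\infty d\zeta\,J_a(u\zeta)
  \Big[\frac{J_a(\zeta)}\zeta+\frac{q(\zeta)}{\zeta^2}\Big]\,.
\end{align}
We insert $q(\zeta)=\zeta\int_1^\infty ds\,J_a(s\zeta)$ and use
$\int_0^\infty d\zeta\,J_a(u\zeta)J_a(s\zeta)/\zeta=(u/s)^a/2a$ for
$u\le s$.  The inner integral is then $u^a/[2(a-1)]$.  Integrating the
series for $\phi$ in \eqref{eq:phi} term by term, we find
\begin{align}
  \ev{s_1}=4\int_0^\infty\frac{d\zeta}{\zeta^2}\,\rho_1(\zeta)
  =\frac1{\nu+1}\left[1-\frac2{\nu+3}\,
  \frac{M(\nu+1,\nu+4,z)}{M(\nu+1,\nu+3,z)}\right].
\end{align}
The contiguous relation
$(1-\partial_z)M(\nu+1,\nu+3,z)=\frac2{\nu+3}M(\nu+1,\nu+4,z)$ turns the
bracket into $\cZ'/\cZ$ with $\cZ$ from \eqref{eq:Z2}.  This is the sum
rule \eqref{eq:s1}.

\end{document}
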